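\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Gmo}[1]{\mathbb{G}_{\mathrm{m},#1}}
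\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\cf}{\textit{cf.\ }}

\begin{document}

\title{Heisenberg groups and the Broadhurst--Roberts conjecture\\ on moments of Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the ramification at the prime two of the Galois representations attached to the even symmetric power moments of Kloosterman sums. This proves the formulas conjectured by Broadhurst and Roberts for the Euler factor at two, the conductor and the sign of the functional equation. We use a Kloosterman sheaf on the $2$-adic analytic multiplicative group. One of its stalks is the cohomology of a sheaf on the affine line in characteristic two with an action of a Heisenberg group, which forces the monodromy to be octahedral.
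\end{abstract}

\section{Introduction}
The Kloosterman sums over the finite fields of characteristic $p$ are, up to sign, the Frobenius traces of a lisse $\ell$-adic sheaf $\Kl$ of rank two on $\Gmo{\bF_p}$ (\cf \cite{Del77}, \cite{Kat88}). Their $k$-th symmetric power moments are recorded by the polynomial
\[
 Z_k(p;T)=\det\bigl(1-\Fr_p T;\,H^1_{\rc}(\Gmo{\ol{\bF}_p},\Sym^k \Kl)\bigr)\in\bZ[T],
\]
which is studied in \cite{FW05}. Let $M_k(p;T)$ be the factor of $Z_k(p;T)$ that collects the reciprocal roots of absolute value $p^{(k+1)/2}$. For large $p$, these factors are the Frobenius polynomials of an $\ell$-adic representation $V_{k,\ell}$ of $\Gal(\ol{\bQ}/\bQ)$ (\cf \cite{Yun15}). Motivated by Feynman integrals, Broadhurst and Roberts studied the $L$-function of $V_{k,\ell}$ numerically. They conjectured a functional equation with explicit Euler factors, conductor and sign (\cite{Bro16}, \cite{BR19}; see also \cite[\S\S 1, 5]{FSY22}).

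Fres\'an, Sabbah and Yu proved the meromorphic continuation and a functional equation in \cite{FSY22}. This settles the conjecture for odd $k$. For even $k$, they determined the local constants at every place except $2$. The Euler factor at $2$, the power of $2$ in the conductor, and hence the global sign were left open. As far as we know, they have been established only for $k\le 8$, where $V_{k,\ell}$ is zero or comes from a classical modular form (\cite{HSGS01}, \cite{Yun15}).

In this paper, we prove the remaining part of the conjecture for every even $k$.

\begin{thmn}
Let $k$ be a positive even integer and let $\ell\neq 2$. The inertia group $I_2$ at $2$ acts unipotently on $V_{k,\ell}$, and
\[
 \det\bigl(1-\Fr_2T;\,V_{k,\ell}^{I_2}\bigr)
 =(1-2^{k/2}T)^{\fl{k/8}}\,(1+2^{k/2}T)^{\fl{k/6}-\fl{k/8}}\,M_k(2;T).
\]
The conductor exponent at $2$ is $\fl{k/6}$, and the local root number at $2$ is $(-1)^{\fl{k/8}}$.
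\end{thmn}

The resulting functional equation, with its conductor and sign, is stated in Corollary \ref{cor:FE}.

The representation $V_{k,\ell}$ occurs in the cohomology of the hypersurface $\sum_{j=1}^k(y_j+y_j^{-1})=0$. Modulo an odd prime, this hypersurface has only ordinary double points, and \cite{FSY22} applies the Picard--Lefschetz formula. Modulo two, all the $2^k$ critical points of the defining function collide. We do not analyze this singularity. Instead, we recover $V_{k,\ell}$ modulo $\ell$ from the $k$-th symmetric power of one local system $\sK$ on the $2$-adic analytic multiplicative group. The problem then concerns the monodromy of $\sK$, which does not involve $k$.

To find this monodromy, we use an idea of Imai and Tsushima \cite{IT23}. They realize the Heisenberg--Weil representation of a finite unitary group in the cohomology of an Artin--Schreier variety. That cohomology is irreducible under a Heisenberg group. By Schur's lemma, any further symmetry, including a Frobenius, is determined up to a scalar by its action on the Heisenberg group. This works in characteristic two and with mod $\ell$ coefficients. We find such a structure on the stalk of $\sK$ at the Gauss point of the circle $|z|=64$. It shows that the projective monodromy there is the octahedral group, and that it lies in the tetrahedral group on one side of the circle and in a dihedral group on the other. The invariants of these three groups give the exponents in the theorem. The unit circle gives $M_k(2;T)$. Duality and a dimension count show that nothing else contributes.

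The analytic substitute for the Artin--Schreier sheaf that we use is due to Ramero \cite{Ram98}. Heisenberg groups acting on Artin--Schreier curves appear already in \cite{GV92}. Our choice of a disc follows the method of Lehr and Matignon \cite{LM06}, and a similar appearance of the quaternion group in a Lubin--Tate curve is found in \cite{IT17}.

Section \ref{sec:Heis} treats the Heisenberg group that we need and the invariants of its normalizer. Section \ref{sec:Mom} collects known results on $V_{k,\ell}$. In Section \ref{sec:An}, we construct $\sK$ and relate it with $V_{k,\ell}$. In Section \ref{sec:Mon}, we compute its monodromy. In Section \ref{sec:Two}, we prove the theorem and deduce the functional equation.

\subsection*{Notation}
We fix a positive even integer $k=2n$. We put $\delta=1$ if $n$ is even, and $\delta=0$ otherwise. The geometric Frobenius at $p$ is denoted by $\Fr_p$.

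Let $\bC$ be the completion of $\ol{\bQ}_2$, and put $G=\Gal(\ol{\bQ}_2/\bQ_2)$. We normalize the valuation and the absolute value by $v(2)=1$ and $|2|=1/2$. We fix $i\in\bC$ with $i^2=-1$. Let $\chi\colon G\to\bZ_2^\times$ be the cyclotomic character. The residue field of a valued field $F$ is denoted by $\wt F$.

Whenever $\Lambda$ appears, it denotes $\ol{\bF}_\ell$ for a prime $\ell>k+1$. For a function $h$ on a scheme of characteristic two, $\sL(h)$ denotes the Artin--Schreier $\Lambda$-sheaf defined by $x^2+x=h$. For a representation or a complex of representations $U$, its class in the Grothendieck group is denoted by $[U]$.

\section{Heisenberg group in characteristic two}\label{sec:Heis}
\subsection{Cohomology of the affine line}
In this subsection, $\bA^1$ is the affine line over an algebraically closed field of characteristic two. Let $\sN$ be a locally constant $\Lambda$-sheaf of rank one on $\bA^1$, with Swan conductor $\Sw\sN$ at infinity. The Grothendieck--Ogg--Shafarevich formula gives
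\begin{equation}\label{eq:GOS}
 \dim H^1(\bA^1,\sN)=\max\{\Sw\sN-1,\,0\}.
\end{equation}
Let $R$ be a finite group of translations, and let $\phi\colon\bA^1\to\bA^1/R\simeq\bA^1$ be the quotient map. The sheaf $\phi_*\Lambda$ is a sum of $|R|$ sheaves of rank one. They have no $H^1$, so their Swan conductors are at most one. By \eqref{eq:GOS} and the projection formula, we obtain
\begin{equation}\label{eq:pull}
 \dim H^1(\bA^1,\phi^*\sN)=|R|\cdot\dim H^1(\bA^1,\sN).
\end{equation}

Suppose that $R$ preserves the isomorphism class of $\sN$. Let $\mathrm{H}(R,\sN)$ be the group of pairs consisting of $a\in R$ and an isomorphism $a^*\sN\simeq\sN$. It is a central extension of $R$ by $\Lambda^\times$, and it acts on $H^1(\bA^1,\sN)$.

\begin{lem}\label{lem:Heis}
Assume that $\Sw\sN=3$ and $|R|=4$. Then $H^1(\bA^1,\sN)$ is a two-dimensional irreducible representation of $\mathrm{H}(R,\sN)$, and $R\to\PGL(H^1(\bA^1,\sN))$ is injective.
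\end{lem}
\begin{proof}
The dimension is two by \eqref{eq:GOS}. Suppose that $\mathrm{H}(R,\sN)$ is commutative. Then the extension splits, since $\Lambda^\times$ is divisible. Hence $\sN$ descends to $\bA^1/R$, and \eqref{eq:pull} makes the dimension divisible by four. This is a contradiction.

Therefore the commutator pairing on $R\simeq(\bZ/2\bZ)^2$ is non-trivial, and so it is nondegenerate. In other words, $\mathrm{H}(R,\sN)$ is a Heisenberg group. The irreducibility follows from the Stone--von Neumann theorem. A lift of a non-zero element of $R$ anti-commutes with some other element, so it does not act by a scalar.
\end{proof}

\subsection{Invariants}\label{ssec:inv}
Let $R\subset\PGL_2(\Lambda)$ be a Klein four group as in Lemma \ref{lem:Heis}. By Schur's lemma, $R$ is its own centralizer. Its normalizer is the octahedral group $\fS_4$, and $\fS_4/R=\Aut(R)=\fS_3$. The inverse image of $\fA_3$ is the tetrahedral group $\fA_4$. The stabilizer of a non-zero element of $R$ is a dihedral group $D_8$ of order eight.

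Let $W$ be the representation $\Sym^{2n}\otimes\det^{-n}$ of $\PGL_2(\Lambda)$.

\begin{lem}\label{lem:inv}
We have
\begin{gather*}
 \dim W^{D_8}=\fl{n/4}+\delta,\qquad
 \dim W^{\fA_4}=2\fl{n/3}+\frac{1+\delta-n}{2},\\
 \dim W^{\fA_4}-\dim W^{\fS_4}=\fl{n/3}-\fl{n/4}.
\end{gather*}
\end{lem}
\begin{proof}
Since $\ell\ge5$, we may compute in characteristic zero. The weights of $W$ are the integers $j$ with $|j|\le n$. The cyclic subgroup of order four in $D_8$ fixes the weight spaces with $4\mid j$. An element of $D_8$ outside this subgroup exchanges opposite weights, and acts by $(-1)^n$ on the weight zero. This gives the first formula.

The traces on $W$ of elements of order $1$, $2$ and $3$ are
\[
 c_1=2n+1,\qquad c_2=2\delta-1,\qquad c_3=3\fl{n/3}-n+1.
\]
Let $c_4$ be the trace of an element of order $4$. The dimensions of the invariants of $\fA_4$, $D_8$ and $\fS_4$ are
\[
 \frac{c_1+3c_2+8c_3}{12},\qquad \frac{c_1+5c_2+2c_4}{8},\qquad \frac{c_1+9c_2+8c_3+6c_4}{24}
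\]
respectively. The first of these gives the second formula. We also obtain
\[
 \dim W^{\fA_4}+\dim W^{D_8}-\dim W^{\fS_4}=\frac{c_1}{6}+\frac{c_2}{2}+\frac{c_3}{3}=\fl{n/3}+\delta,
\]
which gives the third one.
\end{proof}

\section{Moments of Kloosterman sums}\label{sec:Mom}
\subsection{Galois representation}
Over $\bF_p$, the sheaf $\Kl$ is the first direct image with compact support of the Artin--Schreier sheaf of $y+z/y$ under the projection $(z,y)\mapsto z$. The compactly supported cohomology of $\Sym^k\Kl$ is concentrated in degree one, because the geometric monodromy group of $\Kl$ is $\mathrm{SL}_2$ (\cite[Chapter 11]{Kat88}).

We use the following results of \cite[\S 5]{FSY22}. The last assertion comes from the potential automorphy of $V_{k,\ell}$, through \cite[Corollary 2.2]{PT15}. We fix an embedding $\ol{\bQ}\subset\ol{\bQ}_\ell$ for each $\ell$.

\begin{thm}[Fres\'an--Sabbah--Yu]\label{thm:FSY}
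There are semisimple representations $V_{k,\ell}$ of $\Gal(\ol{\bQ}/\bQ)$ over $\ol{\bQ}_\ell$ with the following properties.
\begin{enumerate}
\item\label{enu:good} For all but finitely many $p$, the representation $V_{k,\ell}$ is unramified at $p$, and
\[
 \det(1-\Fr_pT;V_{k,\ell})=M_k(p;T)=\frac{Z_k(p;T)}{(1-T)(1-p^nT)^{\delta}}.
\]
\item\label{enu:dual} We have $\dim V_{k,\ell}=n-1-\delta$ and $V_{k,\ell}^\vee\simeq V_{k,\ell}(k+1)$.
\item\label{enu:pure} For every $p$, the Frobenius-semisimple Weil--Deligne representation of $V_{k,\ell}$ at $p$ is defined over $\ol{\bQ}$, is independent of $\ell\neq p$, and is pure of weight $k+1$.
\end{enumerate}
\end{thm}

Here purity means that, for $j\ge0$, the $j$-th power of the monodromy operator maps the part of Frobenius weight $k+1+j$ isomorphically onto that of weight $k+1-j$.

\subsection{Characteristic two}\label{ssec:char2}
We need two facts on $\Kl$ over $\bF_2$. First, the representation of the decomposition group at $0$ has semisimplification $\ol{\bQ}_\ell\oplus\ol{\bQ}_\ell(-1)$, and the inertia group acts with one Jordan block (\cite[Theorem 7.4.3]{Kat88}). Secondly, the inertia group at $\infty$ has projective image $\fA_4$, and the Swan conductor of $\Sym^k\Kl$ at $\infty$ is $\fl{(k+2)/4}$ (\cite[\S 4.3]{Yun15}).

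\begin{lem}\label{lem:deg}
We have $\deg M_k(2;T)+2\fl{n/3}=\dim V_{k,\ell}$.
\end{lem}
\begin{proof}
The degree of $Z_k(2;T)$ is $\fl{(k+2)/4}=(n+1-\delta)/2$. The part of weight $k+1$ of $H^1_{\rc}$ is its quotient by the inertia invariants at $0$ and $\infty$. These have dimensions $1$ and $\dim W^{\fA_4}$. By Lemma \ref{lem:inv}, the degree of $M_k(2;T)$ is therefore $n-1-\delta-2\fl{n/3}$.
\end{proof}

\section{Analytic Kloosterman sheaf}\label{sec:An}
Analytic spaces and their \'etale cohomology are those of Berkovich. We use base change, the K\"unneth formula, Poincar\'e duality and the comparison with algebraic varieties for cohomology with compact support (\cite[\S\S 5, 7]{Ber93}). Affinoid spaces are compact, so $R\Gamma_{\rc}=R\Gamma$ for them.

Let $F$ be a complete algebraically closed extension of $\bC$, and let $\mathfrak{Y}$ be a smooth affine formal scheme over its valuation ring. A locally constant sheaf $\sN$ on the special fiber $\mathfrak{Y}_s$ lifts to a sheaf $\sN_\eta$ on the generic fiber $\mathfrak{Y}_\eta$. We call $\sN$ the reduction of $\sN_\eta$. By \cite[\S\S 4, 5]{Ber94}, there is a functorial isomorphism
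\begin{equation}\label{eq:red}
 R\Gamma(\mathfrak{Y}_\eta,\sN_\eta)\simeq R\Gamma(\mathfrak{Y}_s,\sN).
\end{equation}
In particular, the lifting functor is fully faithful.

\subsection{Exponential sheaf}
We recall the sheaf of \cite{Ram98}. Let $\bU$ be the analytic group $\{|w-1|<1\}$ over $F$. The logarithm $\bU\to\bA^1$ is an \'etale covering with group $\mu_{2^\infty}$. We fix an injective character $\mu_{2^\infty}\to\Lambda^\times$, and write $\sE$ for the associated locally constant sheaf of rank one on $\bA^1$. Its pull-back by an analytic function $h$ is denoted by $\sE(h)$.

Let $\gamma$ be a continuous automorphism of $F$ that restricts to an element of $G$ on $\bC$. We write $\chi(\gamma)$ for the value of $\chi$ at that element. We let $\gamma$ act semilinearly on $\bU$ and $\bA^1$, the actions on points being
\[
 w\mapsto\gamma(w)^{1/\chi(\gamma)},\qquad t\mapsto\chi(\gamma)^{-1}\gamma(t).
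\]
These actions commute with the logarithm and with the translations by $\mu_{2^\infty}$. Hence $\sE$ is equivariant for them.

\begin{lem}\label{lem:exp}
\begin{enumerate}
\item\label{enu:add} We have $\sE(h+h')\simeq\sE(h)\otimes\sE(h')$. The sheaf $\sE(h)$ is constant if $h$ is the logarithm of a map to $\bU$, in particular if $|h|<|2|$ everywhere.
\item\label{enu:AS} On the disc $|t|\le1$, the sheaf $\sE(2t)$ has reduction $\sL(t)$. The above action of $\gamma$ reduces to the natural one.
\item\label{enu:Witt} On the disc $|t|\le1$, the sheaf $\sE((i-1)t-t^2)$ has a reduction, whose Swan conductor is two.
\item\label{enu:van} Let $r\in|F^\times|$ with $r\ge1$. The sheaf $\sE(2t)$ has no compactly supported cohomology on $\bA^1$, on $\{|t|\le r\}$ and on $\{|t|>r\}$.
\end{enumerate}
\end{lem}
\begin{proof}
The claim \ref{enu:add} holds because the logarithm is a homomorphism and the exponential series converges on $|t|<|2|$.

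We write $w=1+2x$. Then $\frac12\log w\equiv x+x^2$ modulo $2$. For $c\in\bZ_2^\times$, the map $w\mapsto w^c$ is the identity on $x$ modulo $2$. This shows the claim \ref{enu:AS}.

To show the claim \ref{enu:Witt}, we pull back by $t=x^2+x$, which is a finite \'etale covering of the formal affine line. We have
\begin{align*}
 (i-1)t-t^2&=(i-1)x+(i-2)x^2-2x^3-x^4,\\
 \log(1+(i-1)x)&\equiv(i-1)x+ix^2+x^4-2x^8,
\end{align*}
where the omitted coefficients have valuation at least $3/2$. By the first two claims, the pull-back has reduction $\sL(x^8+x^4+x^3+x^2)$, whose Swan conductor is three. So the original sheaf is trivialized by a finite \'etale covering of the formal affine line, and it has a reduction. The Swan conductor of this reduction is two by \eqref{eq:GOS} and \eqref{eq:pull}.

Let $B$ be the additive group $\bA^1$ or $\{|t|\le r\}$, and put $U=H^j_{\rc}(B,\sE(2t))$. We apply the K\"unneth formula to $\sE(2t+2t')$ on $B\times B$, before and after the change of variable $t\mapsto t-t'$. This shows that $U\otimes\sE(2t')$ is a constant sheaf on $B$. Since $\sE(2t')$ is not constant by the claim \ref{enu:AS}, we obtain $U=0$. The case of $\{|t|>r\}$ follows by excision.
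\end{proof}

The polynomial in the claim \ref{enu:Witt} is the logarithm of a $\pi$-exponential in the sense of \cite{Pul07}.

\subsection{Construction}
Let $X$ be the analytic multiplicative group over $\bC$, with coordinate $z$. On $X\times\Gm$, we consider the function
\[
 f=2\Bigl(y+\frac{z}{y}\Bigr).
\]
Let $\sigma\in G$ act by $(z,y)\mapsto(\chi(\sigma)^{-2}\sigma(z),\,\chi(\sigma)^{-1}\sigma(y))$. Then $\sE(f)$ is $G$-equivariant. We define $G$-equivariant sheaves on $X$ by
\[
 \sK=R^1\mathrm{pr}_{1,!}\,\sE(f),\qquad \sF=\Sym^k\sK.
\]

\begin{lem}\label{lem:stalk}
Let $z\in F^\times$. Put $r=\max\{1,|z|\}$ and $A=\{|z|/r\le|y|\le r\}$. The restriction map
\[
 R\Gamma_{\rc}(\Gmo{F},\sE(f))\to R\Gamma(A,\sE(f))
\]
is an isomorphism. These complexes are concentrated in degree one, and have dimension two.
\end{lem}
\begin{proof}
On $\{|y|>r\}$, we have $\sE(f)\simeq\sE(2y)$, which has no compactly supported cohomology by Lemma \ref{lem:exp}. The involution $y\mapsto z/y$ preserves $f$ and exchanges the two components of the complement of $A$. This shows the first claim.

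Let $\sE_m$ be the Kummer sheaf on $\bA^1\setminus\{-2^{-m}\}$ defined by $w^{2^m}=1+2^mt$ and our character of $\mu_{2^m}$. It is constant on $|t|<|2|$. On any given bounded disc, we have
\[
 \sE_m\simeq\sE\bigl(2^{-m}\log(1+2^mt)\bigr)\simeq\sE
\]
for large $m$. So, for large $m$, the algebraic sheaf $\sE'=\sE_m(2y)\otimes\sE_m(2z/y)$ agrees with $\sE(f)$ on $A$. It is a non-constant sheaf of rank one on the projective line minus four points, in characteristic zero. Hence its compactly supported cohomology is two-dimensional and lies in degree one.

It remains to see that the complement of $A$ does not contribute to the cohomology of $\sE'$. On $\{|y|>r\}$, we have $\sE'\simeq\sE_m(2y)$. This Kummer sheaf has no compactly supported cohomology on its whole domain of definition, and none on $\{|y|\le r\}$ by Lemma \ref{lem:exp}. So it has none on $\{|y|>r\}$. The other component is treated by the involution.
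\end{proof}

\begin{prop}\label{prop:lisse}
The sheaf $\sK$ is locally constant of rank two, and we have a $G$-equivariant isomorphism $\det\sK\simeq\Lambda(-1)$.
\end{prop}
\begin{proof}
Let $\iota$ be the map $y\mapsto-y$. We have $\iota^*\sE(f)=\sE(-f)$. We define an equivariant pairing $\sK\otimes\sK\to\Lambda(-1)$ by
\[
 \langle a,b\rangle=\Tr(a\cup\iota^*b).
\]
It is alternating, because $\iota$ preserves the trace map and the cup product is anti-commutative in degree one. By Lemma \ref{lem:stalk}, the map $H^1_{\rc}\to H^1$ is injective on each geometric fiber. Hence the pairing is perfect on each geometric stalk by Poincar\'e duality.

We extend a basis of a geometric stalk to sections $a,b$ over a connected \'etale neighborhood. Then $\langle a,b\rangle$ vanishes nowhere. Since every stalk has dimension two, the sections $a,b$ trivialize $\sK$ on this neighborhood.
\end{proof}

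\subsection{Relation with the Galois representation}
Let $\ol V$ be the semisimplified reduction modulo $\ell$ of $V_{k,\ell}|_G$.

\begin{prop}\label{prop:comp}
The spaces $H^j_{\rc}(X,\sF)$ are finite-dimensional, and
\[
 [H^1_{\rc}(X,\sF)]=[\ol V]+[\Lambda]+\delta\,[\Lambda(-n)]+[H^2_{\rc}(X,\sF)]
\]
as virtual representations of $G$.
\end{prop}
\begin{proof}
Let $Y$ be the torus over $\bZ$ with coordinates $z,y_1,\dots,y_k$, and put $\Phi=\sum_j(y_j+z/y_j)$. The group $\Gm$ acts freely on $Y$ by $(z,y_j)\mapsto(\lambda^2z,\lambda y_j)$, and $\Phi$ is homogeneous of degree one. Let $Q=Y/\Gm$, and let $Q_0\subset Q$ be the zero locus of $\Phi$. Then $Y$ is the complement of the zero section in a line bundle over $Q$, on which $\Phi$ is fiberwise linear. The symmetric group $\fS_k$ acts on all of these. We indicate the sign-isotypic part by a superscript.

We consider $\sE(2\Phi)$ on the analytification of the line bundle over $\bC$. By Lemma \ref{lem:exp} \ref{enu:van}, its direct image with compact support on $Q$ vanishes outside $Q_0$. On $Q_0$, it is $\Lambda(-1)[-2]$. Removing the zero section, we obtain a distinguished triangle
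\[
 R\Gamma_{\rc}(Y,\sE(2\Phi))\to R\Gamma_{\rc}(Q_0,\Lambda)(-1)[-2]\to R\Gamma_{\rc}(Q,\Lambda)\to .
\]
Our action of $G$ on $Y$ differs from the natural one by the action of $\chi(\sigma)^{-1}\in\Gm$. So it induces the natural action on $Q$, and the last two terms are the algebraic cohomology complexes with their usual Galois action.

By Lemma \ref{lem:stalk} and the K\"unneth formula, the direct image with compact support of $\sE(2\Phi)$ on $X$ is $(\sK[-1])^{\otimes k}$. Because of the anti-commutativity of cup products, its sign-isotypic part is $\sF[-k]$. This shows the finiteness. Since $k$ is even, we also obtain
\begin{equation}\label{eq:Euler}
 [R\Gamma_{\rc}(X,\sF)]=[R\Gamma_{\rc}(Q_0,\Lambda)^{\sgn}(-1)]-[R\Gamma_{\rc}(Q,\Lambda)^{\sgn}].
\end{equation}
As $\ell>k$, the right hand side is the reduction of the restriction to $G$ of
\[
 E=[R\Gamma_{\rc}(Q_{0,\ol{\bQ}},\ol{\bQ}_\ell)^{\sgn}(-1)]-[R\Gamma_{\rc}(Q_{\ol{\bQ}},\ol{\bQ}_\ell)^{\sgn}].
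\]

The proof of \eqref{eq:Euler} works also over $\ol{\bF}_p$, with the $\ell$-adic Artin--Schreier sheaf of $\Phi$ in place of $\sE(2\Phi)$. By generic base change, for almost all $p$ the trace of $\Fr_p$ on $E$ is therefore its trace on $R\Gamma_{\rc}(\Gmo{\ol{\bF}_p},\Sym^k\Kl)$. Theorem \ref{thm:FSY} \ref{enu:good} and the Chebotarev density theorem give
\[
 E=-[V_{k,\ell}]-[\ol{\bQ}_\ell]-\delta\,[\ol{\bQ}_\ell(-n)].
\]
Finally, $H^0_{\rc}(X,\sF)=0$ because $X$ is connected and not compact.
\end{proof}

\subsection{Annuli}\label{ssec:ann}
Let $r\in\{1,64\}$, and let $\eta\in X$ be the Gauss point of the circle $|z|=r$. We now take for $F$ a completed algebraic closure of $\mathscr{H}(\eta)$, and write $\sK_F$ and $\sF_F$ for the geometric stalks at $\eta$. Let $\Gamma$ be the group of continuous automorphisms $\gamma$ of $F$ that restrict to an element of $G$ on $\bC$ and satisfy $\gamma(z)=\chi(\gamma)^2z$. We have an exact sequence
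\[
 1\to\Gamma^{\mathrm g}\to\Gamma\to G\to1,
\]
where $\Gamma^{\mathrm g}$ is the absolute Galois group of $\mathscr{H}(\eta)$. The group $\Gamma$ acts on the fiber $\Gmo{F}$ by $y\mapsto\chi(\gamma)^{-1}\gamma(y)$, and hence on $\sK_F$.

Let $\tau\in\wt F$ be the residue of the unit $rz$. The residue field of $\mathscr{H}(\eta)$ is $\ol{\bF}_2(\tau)$, and $\Gamma$ fixes $\tau$. The map $\Gamma^{\mathrm g}\to\Aut(\wt F/\ol{\bF}_2(\tau))$ is surjective. For $d\in\{0,\infty\}$, we choose a place of $\wt F$ over $\tau=d$. Let $\Gamma_d\subset\Gamma$ be its stabilizer, and put $\Gamma_d^{\mathrm g}=\Gamma_d\cap\Gamma^{\mathrm g}$. Then $\Gamma_d/\Gamma_d^{\mathrm g}=G$. For $r'<r<r''$, we consider the $G$-stable annuli
\[
 e_0=\{r'<|z|<r\},\qquad e_\infty=\{r<|z|<r''\}.
\]

\begin{lem}\label{lem:ann}
If $r'$ and $r''$ are close enough to $r$, we have $G$-equivariant maps
\[
 \sF_F^{\Gamma_d^{\mathrm g}}\simeq H^0(e_d,\sF)\hookrightarrow H^1_{\rc}(e_d,\sF).
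\]
\end{lem}
\begin{proof}
Germs at $\eta$ of finite \'etale coverings correspond to finite $\Gamma^{\mathrm g}$-sets by \cite[Theorem 3.4.1]{Ber93}. We take a Galois covering of a neighborhood of $\eta$ that trivializes $\sF$ and has a single point $\eta'$ over $\eta$. If $e_d$ is narrow enough, the connected components of its inverse image correspond to the tangent directions at $\eta'$ over $d$. These are the places over $d$ of the residue field of $\mathscr{H}(\eta')$ (\cf \cite{BPR13}). The stabilizer of the component given by the chosen place is the image of $\Gamma_d^{\mathrm g}$. This gives the isomorphism, which is equivariant by functoriality.

Let $\sF'\subset\sF|_{e_d}$ be the constant subsheaf with value $H^0(e_d,\sF)$. We have $H^0_{\rc}(e_d,\sF/\sF')=0$. Hence $H^1_{\rc}(e_d,\sF')$ injects into $H^1_{\rc}(e_d,\sF)$. Since $G$ preserves both ends of $e_d$, the line $H^1_{\rc}(e_d,\Lambda)$ is the trivial representation. This gives the injection.
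\end{proof}

\section{Octahedral monodromy}\label{sec:Mon}
In this section, we use the notation of \S\ref{ssec:ann} with $r=64$. Thus $v(z)=-6$. Let $I\subset\Gamma^{\mathrm g}$ be the subgroup acting trivially on $\wt F$. It is normal in $\Gamma$.

\subsection{A disc}
For $c\in\bZ_2^\times$, we put
\[
 P_c(y)=(y^2-z)^2-cizy.
\]
We fix a root $y_0\in F$ of $P_1$, and put $\Delta=y_0^2-z$. The Newton polygon of $P_1$ gives $v(y_0)=-3$. Then $\Delta^2=izy_0$ gives $v(\Delta)=-9/2$. It follows that $8y_0$ and $2^{9/2}\Delta$ are units with residues $\tau^{1/2}$ and $\tau^{3/4}$.

We introduce a coordinate $u$ by $y=y_0(1+2u)$, and put $\bD=\{|u|\le1\}\subset\Gmo{F}$. The reduction of $\bD$ is $\bA^1_{\wt F}$. We consider the group of order four
\[
 R=\{a\in\wt F\mid a^4+a^2+\tau^{-1/2}a=0\}.
\]

\begin{lem}\label{lem:disc}
\begin{enumerate}
\item\label{enu:stab} The group $\Gamma$ preserves $\bD$. Each $\gamma\in\Gamma$ acts on the points of the reduction by $u\mapsto\gamma(u)+a_\gamma$ for some $a_\gamma\in\wt F$.
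\item\label{enu:transl} The group $I$ acts on the reduction by translations, and its image is $R$.
\end{enumerate}
\end{lem}
\begin{proof}
We have
\begin{equation}\label{eq:Pc}
 \frac{P_c(y)}{16y_0^4}=(u+u^2)^2+\frac{\Delta}{2y_0^2}(u+u^2)-\frac{ciz}{8y_0^3}\,u+\frac{(1-c)iz}{16y_0^3}.
\end{equation}
The three fractions on the right have valuations $1/2$, $0$ and at least $0$. Hence all the roots of all the $P_c$ lie in $\bD$. For $\gamma\in\Gamma$, the point $\chi(\gamma)^{-1}\gamma(y_0)$ is a root of $P_c$ with $c=\pm\chi(\gamma)^{-1}$. So it equals $y_0(1+2a)$ with $|a|\le1$. Then $\gamma$ acts on the coordinate $u$ by $u\mapsto\gamma(u)+a+2a\gamma(u)$. This shows the claim \ref{enu:stab}.

For $c=1$, the polynomial \eqref{eq:Pc} reduces to $u^4+u^2+\tau^{-1/2}u$. So the four roots of $P_1$ reduce bijectively to $R$. The maximal unramified extension of $\mathscr{H}(\eta)$ has absolute Galois group $I$, and its residue field is the separable closure of $\ol{\bF}_2(\tau)$. The element $\tau^{3/4}$ has degree four over this residue field. Hence $y_0$ has degree four over the maximal unramified extension, and $I$ permutes the roots of $P_1$ transitively. This shows the claim \ref{enu:transl}.
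\end{proof}

\begin{lem}\label{lem:Sw3}
The sheaf $\sE(f)|_{\bD}$ has a reduction $\sN$ with $\Sw\sN=3$. The restriction to $\bD$ gives a $\Gamma$-equivariant isomorphism
\[
 \sK_F\simeq H^1(\bA^1_{\wt F},\sN).
\]
\end{lem}
\begin{proof}
We put $\alpha=8z/y_0$ and $\beta=4\Delta/((i-1)y_0)$. These are units, and $\Delta^2=izy_0$ gives $\beta^2=-\alpha$. On $\bD$, we have
\begin{align*}
 f&=f(y_0)+\frac{4\Delta}{y_0}u+\alpha u^2-2\alpha u^3+4\alpha u^4-\cdots\\
 &=f(y_0)+\bigl((i-1)\beta u-(\beta u)^2\bigr)-2\alpha u^3+4\alpha u^4-\cdots.
\end{align*}
The coefficients of $u^j$ for $j\ge4$ have valuation at least two. By Lemma \ref{lem:exp}, the sheaf $\sE(f)|_{\bD}$ has a reduction $\sN$. It is the tensor product of a sheaf of Swan conductor two and $\sL(\ol\alpha u^3)$, where $\ol\alpha$ is the residue of $\alpha$. Hence $\Sw\sN=3$.

We have an exact sequence
\[
 \sK_F\to H^1(\bD,\sE(f))\to H^2_{\rc}(\Gmo{F}\setminus\bD,\sE(f)).
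\]
The space $\Gmo{F}\setminus\bD$ is connected. The sheaf $\sE(f)$ is not constant on it, because it has no compactly supported cohomology on $\{|y|>64\}$. So the last term vanishes by Poincar\'e duality. The first two terms have dimension two by Lemma \ref{lem:stalk}, \eqref{eq:red} and \eqref{eq:GOS}. Therefore the first map is an isomorphism.
\end{proof}

\subsection{Monodromy groups}
Let $\rho\colon\Gamma\to\PGL(\sK_F)$ be the projective monodromy representation. By Proposition \ref{prop:lisse}, we have
\begin{equation}\label{eq:FW}
 \sF_F\simeq W(-n)
\end{equation}
as representations of $\Gamma$, where $\Gamma$ acts on $W$ through $\rho$.

\begin{prop}\label{prop:mon}
\begin{enumerate}
\item\label{enu:S4} We have $\rho(\Gamma)=\rho(\Gamma^{\mathrm g})=\fS_4$.
\item\label{enu:A4} We have $\rho(\Gamma_0^{\mathrm g})\subset\fA_4$. The character $G=\Gamma_0/\Gamma_0^{\mathrm g}\to\fS_4/\fA_4$ is the non-trivial unramified quadratic character.
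\item\label{enu:D8} The group $\rho(\Gamma_\infty)$ is contained in a subgroup $D_8$ of $\fS_4$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:disc} \ref{enu:transl} and Lemma \ref{lem:Sw3}, the group $R$ preserves the isomorphism class of $\sN$, and $I$ acts on $\sK_F$ through $\mathrm{H}(R,\sN)$. By Lemma \ref{lem:Heis}, the image $\rho(I)$ is a Klein four group identified with $R$. Since $I$ is normal in $\Gamma$, the group $\rho(\Gamma)$ lies in the normalizer $\fS_4$ of $R$.

By Lemma \ref{lem:disc} \ref{enu:stab}, conjugation by $\gamma\in\Gamma$ sends the translation by $a$ to the translation by $\gamma(a)$. The squares of the non-zero elements of $R$ are the roots of
\begin{equation}\label{eq:cubic}
 x(x+1)^2=\tau^{-1}.
\end{equation}
Hence $\Gamma\to\fS_4/R=\fS_3$ is the Galois action on the roots of this separable cubic equation over $\bF_2(\tau)$.

Over $\bF_2((\tau))$, the equation \eqref{eq:cubic} defines a totally ramified cubic extension. Its Galois closure is obtained by adjoining $\bF_4$. So the decomposition group at $\tau=0$ is $\fS_3$, and the inertia group is $\fA_3$. This shows the claim \ref{enu:A4}.

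Over $\bF_2((\tau^{-1}))$, the equation has a root near $0$ by Hensel's lemma. This shows the claim \ref{enu:D8}. The other two roots generate a ramified quadratic extension. So the Galois group of \eqref{eq:cubic} over $\ol{\bF}_2(\tau)$ contains elements of order two and three. Since $\rho(\Gamma^{\mathrm g})$ contains $\rho(I)=R$, we obtain the claim \ref{enu:S4}.
\end{proof}

\begin{rem}
The group $\fS_3$ above is $\mathrm{O}_2^-(\bF_2)=\mathrm{U}_1(\bF_2)\rtimes\Gal(\bF_4/\bF_2)$. At $\tau=0$, the geometric monodromy gives the unitary group and the Frobenius gives the remaining involution, as in \cite[\S 7]{IT23}. This involution produces the factor $1+2^{k/2}T$ in the main theorem.
\end{rem}

\section{Local factor at two}\label{sec:Two}
Let $(\omega,N)$ be the Weil--Deligne representation at $2$ in Theorem \ref{thm:FSY} \ref{enu:pure}. Let $S\subset\ol{\bZ}$ be the finite set consisting of the reciprocal roots of $M_k(2;T)$ and the numbers $\pm2^j$ for $0\le j\le k+1$. No number is of both kinds, because $k+1$ is odd.

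Until the end of the proof of Theorem \ref{thm:main}, we assume that $\ell>k+1$ is so large that $\ell$ does not divide the order of $\omega(I_2)$ and $S$ injects into $\Lambda^\times$. For $\lambda\in S$, let $\Lambda_\lambda$ be the unramified character of $G$ that sends $\Fr_2$ to the image of $\lambda$. Let $m(\lambda)$ be the multiplicity of $\Lambda_\lambda$ in $\ol V$.

\subsection{Two circles}
\begin{lem}\label{lem:H2}
Let $U$ be $X$ or $\{|z|>1\}$. Then $H^2_{\rc}(U,\sF)$ is a sum of copies of $\Lambda(-n-1)$.
\end{lem}
\begin{proof}
We have $\sF^\vee\simeq\sF(k)$. So the dual of $H^2_{\rc}(U,\sF)$ is $H^0(U,\sF)(k+1)$. The space $U$ is connected and contains the circle $|z|=64$. By \eqref{eq:FW} and Proposition \ref{prop:mon} \ref{enu:S4}, this dual embeds into $W^{\fS_4}(n+1)$, and $G$ acts trivially on $W^{\fS_4}$.
\end{proof}

\begin{prop}\label{prop:64}
We have $m(2^n)\ge\fl{n/4}$ and $m(-2^n)\ge\fl{n/3}-\fl{n/4}$.
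\end{prop}
\begin{proof}
We take $e_0$ and $e_\infty$ as in Lemma \ref{lem:ann} for $r=64$. The complement of $e_0\sqcup e_\infty$ in $X$ has three connected components. One is the circle $C=\{|z|=64\}$. The other two are not compact, so $H^0_{\rc}$ vanishes on them. Hence we have an exact sequence
\[
 H^0(C,\sF)\to H^1_{\rc}(e_0,\sF)\oplus H^1_{\rc}(e_\infty,\sF)\to H^1_{\rc}(X,\sF).
\]
By Lemma \ref{lem:ann}, \eqref{eq:FW} and Proposition \ref{prop:mon}, the middle term contains
\[
 W^{\fA_4}(-n)\oplus W^{D_8}(-n)
\]
as a subrepresentation, and the first term embeds into $W^{\fS_4}(-n)$. The same proposition shows that $G$ acts trivially on $W^{\fS_4}$ and $W^{D_8}$, and acts on $W^{\fA_4}/W^{\fS_4}$ by the non-trivial unramified quadratic character.

Therefore $\Lambda_{2^n}$ occurs in $H^1_{\rc}(X,\sF)$ at least $\dim W^{D_8}$ times, and $\Lambda_{-2^n}$ occurs at least $\dim W^{\fA_4}-\dim W^{\fS_4}$ times. By Proposition \ref{prop:comp} and Lemma \ref{lem:H2}, these two multiplicities are $m(2^n)+\delta$ and $m(-2^n)$. We conclude by Lemma \ref{lem:inv}.
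\end{proof}

\begin{prop}\label{prop:unit}
Let $\lambda$ be a reciprocal root of $M_k(2;T)$ of multiplicity $e$. Then $m(\lambda)\ge e$.
\end{prop}
\begin{proof}
Let $C=\{|z|=1\}$. By Lemma \ref{lem:stalk}, the sheaf $\sK|_C$ is computed on the torus $\{|z|=|y|=1\}$. On this torus, $\sE(f)$ has reduction $\sL(y+z/y)$ with its natural Galois action, by Lemma \ref{lem:exp} \ref{enu:AS}. Let $\Kl_\Lambda$ be the reduction modulo $\ell$ of the Kloosterman sheaf over $\bF_2$. With $Y$ and $\Phi$ as in the proof of Proposition \ref{prop:comp}, we have
\begin{align*}
 H^1(C,\sF)&\simeq H^{k+1}(Y_{\ol{\bF}_2},\sL(\Phi))^{\sgn}\\
 &\simeq H^1_{\rc}(\Gmo{\ol{\bF}_2},\Sym^k\Kl_\Lambda)^\vee(-k-1)
\end{align*}
by the K\"unneth formula, \eqref{eq:red} and Poincar\'e duality. The number $2^{k+1}/\lambda$ is the complex conjugate of $\lambda$, so it is also a reciprocal root of $M_k(2;T)$ of multiplicity $e$. By the universal coefficient theorem, $\Lambda_\lambda$ occurs at least $e$ times in $H^1(C,\sF)$.

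We put $U_-=\{0<|z|<1\}$ and $U_+=\{|z|>1\}$. We have an exact sequence
\[
 H^1_{\rc}(X,\sF)\to H^1(C,\sF)\to H^2_{\rc}(U_-,\sF)\oplus H^2_{\rc}(U_+,\sF).
\]
By Lemma \ref{lem:H2}, the character $\Lambda_\lambda$ does not occur in $H^2_{\rc}(U_+,\sF)$.

To treat $U_-$, we use \S\ref{ssec:ann} with $r=1$. The sheaf $\sL(y+\tau/y)$ is wildly ramified at $0$ and $\infty$, so its $H^1_{\rc}$ and $H^1$ agree. By \eqref{eq:red}, the $\Gamma$-representation $\sK_F$ is therefore the generic stalk of $\Kl_\Lambda$. By Lemma \ref{lem:ann} and the description of the monodromy at $0$ in \S\ref{ssec:char2}, every constituent of $H^0(U_-,\sF)\subset H^0(e_0,\sF)$ is $\Lambda(-j)$ for some $0\le j\le k$. By duality, every constituent of $H^2_{\rc}(U_-,\sF)$ is $\Lambda(-j)$ for some $1\le j\le k+1$.

Hence $\Lambda_\lambda$ occurs at least $e$ times in $H^1_{\rc}(X,\sF)$. We conclude by Proposition \ref{prop:comp} and Lemma \ref{lem:H2}.
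\end{proof}

\subsection{Weil--Deligne representation}
We put $a=\fl{k/8}$ and $b=\fl{k/6}-\fl{k/8}$. The following is the theorem in the introduction.

\begin{thm}\label{thm:main}
The representation $\omega$ is unramified, the operator $N$ has rank $\fl{k/6}$, and
\[
 \det(1-\Fr_2T;\Ker N)=(1-2^nT)^a(1+2^nT)^bM_k(2;T).
\]
The conductor exponent of $(\omega,N)$ is $\fl{k/6}$, and its root number is $(-1)^{\fl{k/8}}$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:64} and the self-duality in Theorem \ref{thm:FSY} \ref{enu:dual}, we have
\[
 m(2^{n+1})=m(2^n)\ge a,\qquad m(-2^{n+1})=m(-2^n)\ge b.
\]
Together with Proposition \ref{prop:unit}, this gives $2(a+b)+\deg M_k(2;T)$ unramified constituents of $\ol V$. By Lemma \ref{lem:deg}, they exhaust $\ol V$.

The restriction of $\ol V$ to the Weil group is the semisimplified reduction of $\omega$. Since the order of $\omega(I_2)$ is prime to $\ell$, it follows that $\omega$ is unramified. We also see that $\det(1-\omega(\Fr_2)T)$ and
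\[
 (1-2^nT)^a(1+2^nT)^b\,M_k(2;T)\,(1-2^{n+1}T)^a(1+2^{n+1}T)^b
\]
have the same image in $\Lambda[T]$. Both polynomials are independent of $\ell$, and this holds for all large $\ell$. Hence they are equal.

Thus the Frobenius weights of $\omega$ lie in $\{k,k+1,k+2\}$. By purity, $N$ maps the part of weight $k+2$ isomorphically onto the part of weight $k$. It kills the other parts, because it lowers the weight by two. This gives the rank of $N$ and the formula for $\Ker N$.

Since $\omega$ is unramified, the conductor exponent is the rank of $N$. The root number for an additive character of conductor zero is
\begin{equation}\label{eq:root}
 \det\bigl(-2^{-n-1}\Fr_2;\,\omega/\Ker N\bigr)=(-1)^a
\end{equation}
by \cite[(4.1.6)]{Tat79}.
\end{proof}

\begin{rem}
For $k=6$ and $k=8$, the representation $V_{k,\ell}(2)$ is attached to the newform of level $6$ and weight $k-2$. The second Fourier coefficients of these forms are $-2$ and $4$. This agrees with the polynomials $1+8T$ and $1-16T$ in Theorem \ref{thm:main}.
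\end{rem}

\subsection{Functional equation}
Let $L_k(s)$ be the $L$-function of the system $\{V_{k,\ell}\}_\ell$, with its Euler factors at all primes. We recall the results of \cite{FSY22} at the places other than $2$.

For an odd prime $p$, the inertia group acts unipotently, and the monodromy operator has square zero and rank $\fl{k/2p}$. The eigenvalues of $\Fr_p$ on its image are $\pm p^n$. The eigenvalue $p^n$ has multiplicity $\fl{k/2p}$ if $p\equiv1\bmod4$, and $\fl{k/4p}$ if $p\equiv3\bmod4$. The Hodge types are $(2j,k+1-2j)$ for $1\le j\le\fl{(k-2)/4}$ and their conjugates, each with multiplicity one. The completed $L$-function is meromorphic and satisfies the standard functional equation, whose sign is the product of the local root numbers.

We put $\Gamma_{\mathbb{C}}(s)=2(2\pi)^{-s}\Gamma(s)$ and
\begin{gather*}
 N_k=2^{\fl{k/6}}\prod_{p\neq2}p^{\fl{k/2p}},\qquad
 \widehat L_k(s)=N_k^{s/2}L_k(s)\prod_{j=1}^{\fl{(k-2)/4}}\Gamma_{\mathbb{C}}(s-2j),\\
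 t_k=\Bigl\lfloor\frac k8\Bigr\rfloor
 +\sum_{p\equiv1\bmod4}\Bigl\lfloor\frac k{2p}\Bigr\rfloor
 +\sum_{p\equiv3\bmod4}\Bigl\lfloor\frac k{4p}\Bigr\rfloor
 +\begin{cases}1&\textrm{if $8\mid k$},\\0&\textrm{otherwise}.\end{cases}
\end{gather*}

\begin{cor}\label{cor:FE}
For every positive even $k$, the system $\{V_{k,\ell}\}_\ell$ has conductor $N_k$, and
\[
 \widehat L_k(s)=(-1)^{t_k}\,\widehat L_k(k+2-s).
\]
\end{cor}
\begin{proof}
The conductor is given by Theorem \ref{thm:main} and the facts above. The root number at $2$ accounts for the first term of $t_k$. By the analogue of \eqref{eq:root}, the root numbers at the odd primes account for the two sums. The root number at infinity is
\[
 \prod_{j=1}^{\fl{(k-2)/4}}(-1)^{(k+2-4j)/2}=(-1)^{(n+1)\fl{(k-2)/4}},
\]
which is $-1$ exactly when $8\mid k$.
\end{proof}

\end{document}
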